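# A short proof of the phase transition in the Farey fraction models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiala, Kleban and Özlük showed that four statistical models defined on the Farey fractions have the same free energy, with a second-order phase transition at which the specific heat diverges like $1/(\varepsilon\log^2\varepsilon)$. We give a short, self-contained proof. Nearest-integer continued fractions and a geometric series reduce the problem to one scalar equation. No spectral gap, Perron–Frobenius theorem or perturbation theory of operators is needed. The amplitude $\pi^2/6$ comes from the pole of $\zeta(s-1)/\zeta(s)$.

## 1. The theorem

Start from $\mathcal F_0=\{0/1,\,1/1\}$. Obtain $\mathcal F_{k+1}$ from $\mathcal F_k$ by inserting the mediant $(a+b)/(c+d)$ between each pair of neighbours $a/c<b/d$. It is classical that neighbours satisfy $bc-ad=1$, so all fractions are in lowest terms, and that every rational in $[0,1]$ occurs. We write $\sum_{(k)}$ for a sum over the $2^k$ pairs of neighbours in $\mathcal F_k$.

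**Throughout, $s=2\beta$.** The partition functions of the Knauf chain [2], the Farey spin chain [3] and the Farey tree model [4] are
$$
Z^K_k=\sum_{(k)}c^{-s},\qquad 
Z^{FC}_k=\sum_{(k)}(b+c)^{-s},\qquad 
Z^F_{k+2}=\sum_{(k)}\Big(\frac{a+2b}{c+2d}-\frac{2a+b}{2c+d}\Big)^{\beta}.
$$
The inverse temperature is $s$ for the two chains and $\beta$ for the tree.

The fourth model is given by the transfer operator of the Farey map,
$$
\mathcal Kg(x)=(1+x)^{-s}\big[g(F_0x)+g(F_1x)\big],\qquad F_0x=\frac{x}{1+x},\quad F_1x=\frac1{1+x}.
$$
It acts on the space $BV$ of everywhere-defined functions of bounded variation on $[0,1]$, with norm $\|g\|=\sup|g|+\operatorname{var}g$. The derivative approximation to the tree model, also considered in [1], has partition function $\mathcal K^k1(1/2)$.

**Theorem.** *Let $\lambda=\lambda(\beta)$ be the spectral radius of $\mathcal K$ on $BV$, and put $P(\beta)=\log\lambda(\beta)$.*

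**(a)** *For every real $\beta$, the number $\lambda$ is an eigenvalue of $\mathcal K$. If $Z_k$ is any of $Z^K_k$, $Z^{FC}_k$, $Z^F_k$, or $\mathcal K^k1(x)$ with $x\in[0,1]$, then $\frac1k\log Z_k\to P(\beta)$.*

**(b)** *$P=0$ for $\beta\ge1$, and $P>0$ for $\beta<1$. The function $P$ is real-analytic on $(0,1)$.*

**(c)** *As $\varepsilon=1-\beta\downarrow0$,*
$$
P(\beta)\sim\frac{\pi^2}{6}\,\frac{\varepsilon}{\log(1/\varepsilon)},\qquad
P'(\beta)\sim-\frac{\pi^2}{6}\,\frac1{\log(1/\varepsilon)},\qquad
P''(\beta)\sim\frac{\pi^2}{6}\,\frac1{\varepsilon\log^2\varepsilon}.
$$

Thus, on the common temperature scale $\beta$, all the models have free energy $-P(\beta)/\beta$. There is exactly one phase transition at positive temperature. The energy $-P'$ is continuous there and the specific heat $\beta^2P''$ diverges, so the transition is of second order.

### Previous work

This is the main result of Fiala, Kleban and Özlük [1], with the constant made explicit. Their proof compares $Z^F$ with $Z^K$ and relies on the following results:

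- the comparison of $Z^{FC}$ with $Z^K$ by Kleban and Özlük [3];
- the Perron–Frobenius analysis of an operator on $\ell^2$ by Contucci and Knauf [5], and its link to $\mathcal K$ due to Knauf [6];
- the asymptotics of $P$, proved by Prellberg and by Prellberg and Slawny [7, 8] through the spectral theory of an induced transfer operator. The form of the singularity already appears in [4].

Later, Fiala and Kleban [9] gave a direct link between $\mathcal K$ and $Z^K$, which is formula (1) below. Kesseböhmer and Stratmann [10] compared similar sums up to polynomial factors. They also proved (b), with analyticity on all of $(-\infty,1)$, using the thermodynamic formalism for countable alphabets.

The most direct treatment of the singularity that I know is by Bandtlow, Fiala, Kleban and Prellberg [11], who obtain the constant $\pi^2/6$ and also allow a magnetic field. They work on a Banach space of holomorphic functions, prove that an induced operator is compact, show by the theory of positive operators that its leading eigenvalue is simple, and then perturb that eigenvalue.

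### What is new

The contribution is the proof. Its core, Lemmas 1 and 2, replaces the spectral theory by an exact scalar equation for $z=1/\lambda$, valid for $0<s<2$:
$$
2\sum_{n\ge2}n^{-s}z^n+\sum_{n\ge2}r_n(s)z^n=1 .
$$
The remainders $r_n$ have an explicit majorant. This works because nearest-integer continued fractions have no digit $1$, so a one-line derivative estimate is already a contraction. Parts (b) and (c) then follow by calculus. In particular, the law for $P''$, which [1] reads off from the law for $P$, is proved directly.

Three ideas are borrowed. Weighting a block of $n$ steps by $z^n$ comes from [7, 8]. A scalar equation of this kind governs the cluster approximation of [12]. Contracting derivatives is Szüsz's method for the Gauss–Kuzmin problem [13].

No result of these papers is assumed. Beyond calculus we use the spectral radius formula, Helly's selection theorem for monotone functions, Cauchy's estimates, the scalar implicit function theorem, and the facts
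$$
\sum_{q\ge1}\varphi(q)q^{-s}=\frac{\zeta(s-1)}{\zeta(s)}\quad(s>2),\qquad \zeta(s-1)\sim\frac1{s-2}\quad(s\downarrow2),
$$
where $\varphi$ is Euler's function. We write $u\asymp v$ when $u/v$ stays between two positive constants.

## 2. Proof of (a)

**Equal growth rates.** A pair of denominators $(c,d)$ has the children $(c,c+d)$ and $(c+d,d)$. By induction, $\max(c,d)\le(k+1)\min(c,d)$ in $\mathcal F_k$, and
$$
\mathcal K^{k+1}1(x)=\sum_{(k)}\big[(c+dx)^{-s}+(d+cx)^{-s}\big].\tag{1}
$$
Indeed, $\mathcal K$ maps the first term of a bracket to the bracket of the first child, and the second term to that of the second child. In particular $\mathcal K^{k+1}1(0)=2Z^K_k$.

The difference in the definition of $Z^F_{k+2}$ equals $3/((2c+d)(c+2d))$. Hence every term in $Z^K_k$, $Z^{FC}_k$, $Z^F_{k+2}$ and (1) has the form $u^{-s}$ with
$$
\min(c,d)\le u\le c+d\le(k+2)\min(c,d).
$$
The four sums therefore agree up to a factor $2(k+2)^{|s|}$.

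Next, $\mathcal K^{k+1}g$ is obtained from (1) by multiplying each term $w$ by $g\circ F$, where $F$ is a composition of the maps $F_0,F_1$. Since $w>0$ and both $w$ and $F$ are monotone, $\|w\cdot(g\circ F)\|\le2(\max w)\|g\|$. Thus
$$
2Z^K_k\le\|\mathcal K^{k+1}\|\le4(k+2)^{|s|}Z^K_k .
$$
By the spectral radius formula, all the limits in (a) exist and equal $P$.

As the limit of $\frac1k\log\sum_{(k)}c^{-2\beta}$, the function $P$ is nonnegative, nonincreasing and convex on $\mathbb R$. In particular it is continuous.

**An eigenfunction.** Put $x_*=0$ if $s\ge0$, and $x_*=1$ if $s<0$. By (1), every $\mathcal K^k1$ is positive and monotone, with its maximum $m_k$ at $x_*$. Since $\mathcal K$ preserves inequalities, $m_{jk}\le m_k^j$. Taking $j$-th roots and letting $j\to\infty$ gives $m_k\ge\lambda^k$.

For $0<z<1/\lambda$, let $u_z=\sum_{k\ge0}z^k\mathcal K^k1$. Then $u_z=1+z\mathcal Ku_z$, and $u_z(x_*)\to\infty$ as $z\uparrow1/\lambda$. The functions $u_z/u_z(x_*)$ are monotone with values in $[0,1]$. By Helly's theorem they converge at every point, along some sequence $z\uparrow1/\lambda$, to a monotone function $h$. Passing to the limit gives $h(x_*)=1$ and $\mathcal Kh=\lambda h$. This proves (a). ∎

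We record one consequence. Suppose $s\ge0$ and $\lambda>1$. At $x=0$ the eigenvalue equation reads $1+h(1)=\lambda$, so $h\ge\lambda-1$ everywhere. Hence $(\lambda-1)m_k\le\mathcal K^kh(0)=\lambda^k\le m_k$, and so
$$
Z^K_k\asymp\lambda^k\qquad\text{if } s\ge0\text{ and }\lambda>1.\tag{2}
$$

## 3. The scalar equation

For a rational $y\in[0,1]$, let $q(y)$ be its denominator and let $\ell(y)$ be the least $k$ with $y\in\mathcal F_k$. Put
$$
H(z)=\sum_{y\in\mathbb Q\cap[0,1)}z^{\ell(y)}q(y)^{-s}.
$$
Grouping the terms by level, or by denominator, gives
$$
H(z)=(1-z)\sum_{k\ge0}Z^K_kz^k\quad(0\le z<1),\qquad H(1)=\frac{\zeta(s-1)}{\zeta(s)}\quad(s>2).\tag{3}
$$
The second formula is Knauf's observation [2].

We now generate the rationals by nearest-integer continued fractions. For $n\ge2$ and $g\in C^1[0,\frac12]$, define
$$
M_ng(x)=\sum_{t}t^{-s}g(1/t),\qquad\text{with the two terms } t=n+x\text{ and }t=n+1-x .
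$$
As formal power series in $z$, put
$$
M=\sum_{n\ge2}z^nM_n,\qquad G(z)=\sum_{j\ge0}M^j1(0).
$$

**Lemma 1.** *For real $s$ and $0<z\le1$, we have $zH(z)\le G(z)\le H(z)$, where the value $+\infty$ is allowed.*

*Proof.* The maps $F_0,F_1$ act linearly on numerator and denominator, so they preserve mediants. They therefore map $\mathcal F_k$ onto $\mathcal F_{k+1}\cap[0,\frac12]$ and $\mathcal F_{k+1}\cap[\frac12,1]$ respectively. Hence $\ell(F_ix)=\ell(x)+1$ for $0<x\le1$. Since $F_1=1-F_0$ and $F_0^{n-1}F_1x=1/(n+x)$, we get
$$
\ell(1-x)=\ell(x),\qquad \ell\Big(\frac1{n+x}\Big)=n+\ell(x)\qquad(n\ge1,\ 0<x\le1).\tag{4}
$$

Call each of the two moves $x\mapsto1/t$ in $M_n$ a *step of cost $n$*. The two steps count as different even when $x=\frac12$. Then $G$ is the sum, over all finite paths starting at $0$, of $z^{\text{total cost}}\prod t^{-s}$.

A step multiplies the denominator by $t$. By (4), a step of cost $n$ raises $\ell$ by $n$. The only exception is a first step $0\mapsto1/(n+0)$, which raises $\ell$ by $n-1$. So a path ending at $y$ contributes either $z^{\ell(y)}q(y)^{-s}$ or $z^{\ell(y)+1}q(y)^{-s}$.

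Exactly one path ends at $0$ (the empty path), and exactly one ends at $\frac12$. We claim that exactly two end at each rational $y\in(0,\frac12)$. The ranges of $t$ for the various steps are the intervals $[n,n+\frac12]$ and $[n+\frac12,n+1]$, which tile $[2,\infty)$.

- If $1/y$ is a common endpoint of two of these intervals, there are two possible last steps. Each starts from $0$ or $\frac12$, so there are two paths.
- Otherwise the last step is unique, and it starts from a rational in $(0,\frac12)$ with smaller denominator. The claim follows by induction on the denominator.

These are exactly the multiplicities obtained by folding the sum $H$ under $y\mapsto1-y$, which preserves $\ell$ and $q$. ∎

Now allow $s$ to be complex. The series $G$ has constant term $1$, and its coefficients are entire in $s$. So we can define entire functions $r_n$ by the formal identity
$$
D(s,z):=\frac1{G(z)}=1-2\sum_{n\ge2}n^{-s}z^n-\sum_{n\ge2}r_n(s)z^n .
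$$
The equation $DG=1$ holds numerically wherever both series converge absolutely.

**Lemma 2.** *If $\operatorname{Re}s\ge\sigma\ge0$ and $|s|\le S$, then $|r_n(s)|\le\rho_n$, where*
$$
\sum_n\rho_nz^n=\frac{SB}2+\frac{SB^2}{1-C},\qquad 
B(z)=2\sum_{n\ge2}\frac{z^n}{n^{\sigma+1}},\qquad 
C(z)=2(S+1)\sum_{n\ge2}\frac{z^n}{n^{\sigma+2}} .
$$

*Proof.* Put $T_ng=M_ng-M_ng(0)$ and $T=\sum_{n\ge2} z^nT_n$. The formal series $f=\sum_{j\ge0}T^j1$ has value $1$ at $x=0$ and satisfies $f=1+Tf$. Equivalently,
$$
(1-M)f=1-Mf(0),
$$
and the right side does not depend on $x$. Applying $\sum_jM^j$ and evaluating at $x=0$ gives $1=(1-Mf(0))\,G$. Therefore
$$
D=1-M1(0)-\sum_{j\ge1}MT^j1(0).\tag{5}
$$

If $g(0)=0$ and $t\ge n$, then $|g(1/t)|\le\|g'\|_\infty/t$, and so
$$
\Big|\frac{d}{dt}\big(t^{-s}g(1/t)\big)\Big|=\big|s\,t^{-s-1}g(1/t)+t^{-s-2}g'(1/t)\big|\le\frac{S+1}{n^{\sigma+2}}\|g'\|_\infty .
$$
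For such $g$ it follows that
$$
|M_ng(0)|\le\frac{2}{n^{\sigma+1}}\|g'\|_\infty,\qquad 
\|(T_ng)'\|_\infty\le\frac{2(S+1)}{n^{\sigma+2}}\|g'\|_\infty .
$$
Also $\|(T_n1)'\|_\infty\le2Sn^{-\sigma-1}$, and every function in the range of $T_n$ vanishes at $0$. Multiplying these bounds, we see that the coefficients of $MT^j1(0)$ are bounded in modulus by those of $B\cdot C^{j-1}\cdot SB$.

Finally, $M_n1(0)=n^{-s}+(n+1)^{-s}$ differs from $2n^{-s}$ by at most $Sn^{-\sigma-1}$. Summing over $j$ in (5) completes the proof. ∎

Take $\sigma=2-\delta$ and $S=2+\delta$. For $\delta=0$ we have $C(1)=6(\zeta(4)-1)<\frac12$. So for a small fixed $\delta>0$ we still have $C(1)<1$, and $B'(1)$ and $C'(1)$ are finite. Differentiating the majorant and letting $z\uparrow1$ gives
$$
|r_n(s)|\le\rho_n\quad\text{for }|s-2|\le\delta,\qquad\text{with }\sum_nn\rho_n<\infty.\tag{6}
$$
In particular, $D$ converges absolutely and uniformly for $|s-2|\le\delta$ and $|z|\le1$.

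By Lemma 1 and (3), $D(s,1)=\zeta(s)/\zeta(s-1)$ for $2<s<2+\delta$. Since $D(s,1)$ is holomorphic near $s=2$, this gives, on both sides of $2$,
$$
D(s,1)=\zeta(2)(s-2)+O\big((s-2)^2\big).\tag{7}
$$

## 4. Proof of (b)

**The critical point.** For $s>2$ we have $1\le Z^K_k\le H(1)<\infty$, so $P=0$. By continuity, $P(1)=0$ as well.

Let $s$ be slightly less than $2$, and suppose that $\lambda=1$. By (3) and Lemma 1, $G$ is finite on $[0,1)$. So $D=1/G>0$ there, and hence $D(s,1)\ge0$. This contradicts (7). Thus $P>0$ just below $\beta=1$, and by monotonicity for all $\beta<1$.

**Analyticity.** Fix $0<s<2$ and put $z_0=1/\lambda<1$. We check that $C(z_0)<1$ when $\sigma=S=s$.

- If $s\ge1$, then $(s+1)n^{-s}\le2/n$ for $n\ge2$. So $C(z_0)\le4(\zeta(3)-1)<0.81$.
- If $s\le1$, then $(s+1)n^{-s}\le(s+1)/(1+s/2)\le\frac43$. The sum $\sum_{(k)}(c+d)$ triples at each level, so $\sum_{(k)}c=3^k$. By Cauchy–Schwarz, $Z_k^K\ge\sum_{(k)}c^{-1}\ge(4/3)^k$. Hence $z_0\le\frac34$, and $C(z_0)\le2\cdot\frac43\cdot\frac9{16}(\zeta(2)-1)<0.97$.

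The inequality $C(z_0)<1$ survives small changes of $\sigma$, $S$ and $z_0$. So by Lemma 2, $D$ converges and is holomorphic in both variables near $(s,z_0)$.

By (2), (3) and Lemma 1,
$$
D(s,z)=1/G(z)\asymp z_0-z\qquad\text{as }z\uparrow z_0 .
$$
Thus $z_0$ is a simple zero of $D(s,\cdot)$. In particular,
$$
D\big(2\beta,e^{-P(\beta)}\big)=0\qquad(0<\beta<1).\tag{8}
$$
Since $P$ is continuous and the zero is simple, the implicit function theorem shows that $P$ is analytic on $(0,1)$. ∎

## 5. Proof of (c)

Write
$$
E(\beta,p)=\tfrac12D(2\beta,e^{-p})=\tfrac12-\sum_{n\ge2}\alpha_n(\beta)e^{-np},\qquad \alpha_n(\beta)=n^{-2\beta}+\tfrac12r_n(2\beta).
$$
By (6) and Cauchy's estimates, $r_n$, $r_n'$ and $r_n''$ are $O(\rho_n)$, uniformly near $s=2$. So the series for $E_\beta$ and $E_{\beta\beta}$ converge uniformly for $\beta$ near $1$ and $p\ge0$.

From now on let $p=P(\beta)$ and $L=\log(1/p)$, and let $\varepsilon=1-\beta\downarrow0$, so that $p\downarrow0$. Uniform convergence and (7) give
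$$
E_\beta\to\zeta(2),\qquad E_{\beta\beta}=O(1).
$$

**A rough bound.** By (7), (8) and the inequality $1-e^{-u}\le\sqrt u$,
$$
\zeta(2)\,\varepsilon\sim E(\beta,p)-E(\beta,0)=\sum_n\alpha_n(1-e^{-np})\le\sqrt p\,\sum_n|\alpha_n|\sqrt n=O(\sqrt p).
$$
Hence $\varepsilon L\to0$, and so $n^{2\varepsilon}\to1$ uniformly for $n\le p^{-2}$.

**The derivatives in $p$.** In the three main sums below, the terms with $n>p^{-2}$ contribute $O(\sum_{n>p^{-2}}ne^{-np})=o(1)$. In the remaining terms, $n^{2\varepsilon}=1+o(1)$ and $\log n\le2L$. Since $\sum_n e^{-np}/n\sim L$ and $\sum_n e^{-np}\sim1/p$, we obtain from (6)
$$
\begin{aligned}
E_p&=\sum_nn^{2\varepsilon-1}e^{-np}+O(1)\sim L,\\
E_{\beta p}&=-2\sum_nn^{2\varepsilon-1}(\log n)\,e^{-np}+O(1)=O(L^2),\\
E_{pp}&=-\sum_nn^{2\varepsilon}e^{-np}+o(1/p)\sim-1/p .
\end{aligned}
$$
The error term in the last line is $o(1/p)$ because, by dominated convergence,
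$$
p\sum_n n^2\rho_ne^{-np}=\sum_n n\rho_n\,(np\,e^{-np})\to0 .
$$

**Conclusion.** Differentiating $E(\beta,P(\beta))=0$ once and then twice gives
$$
P'=-\frac{E_\beta}{E_p}\sim-\frac{\zeta(2)}{L},\qquad 
P''=-\frac{E_{\beta\beta}+2E_{\beta p}P'+E_{pp}P'^2}{E_p}\sim\frac{\zeta(2)^2}{pL^3}.\tag{9}
$$
In the last numerator, the first two terms are $O(L)$ and the third is asymptotic to $-\zeta(2)^2/(pL^2)$.

It follows that $\frac{d}{d\varepsilon}(pL)=-(L-1)P'\to\zeta(2)$. Since $pL\to0$, integration gives
$$
pL\sim\zeta(2)\,\varepsilon .
$$
Taking logarithms gives $L\sim\log(1/\varepsilon)$. Together with (9) and $\zeta(2)=\pi^2/6$, these two relations yield all three formulas in (c). ∎

## 6. Remarks on the other statements in [1]

**The dimension exponent.** By (a) and (b), $Z^F_k\to\infty$ for $\beta<1$. For $\beta>1$ we have $Z^F_k\to0$, because the lengths in $Z^F_k$ have sum at most $1$ and their maximum tends to $0$. This is the statement $\beta_H=1$ of [1].

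**The space $L^2$.** The fourth model is defined in [1] on $BV$, but the argument there passes through the "largest eigenvalue" of $\mathcal K$ on $L^2(0,1)$. Our eigenfunction $h$ lies in $L^2$, and it is positive for $0<\beta<1$. However, the word "largest" is not correct on the whole of $L^2$, which is why we state the theorem on $BV$.

To see this, take $\beta=\frac12$. Each of the two terms of $\mathcal K$ maps $L^2$ of one half of the interval unitarily onto $L^2(0,1)$, so $\mathcal K\mathcal K^*=2$. Any $v\ne0$ with $v(1-x)=-v(x)$ satisfies $\mathcal Kv=0$. Hence, for every $|\mu|<\sqrt2$, the function $(1-\mu\mathcal K^*/2)^{-1}v$ is an $L^2$ eigenfunction with eigenvalue $\mu$. But $\lambda(\frac12)<\sqrt2$, since $P(0)=\log2$, $P(1)=0$, and $P$ is convex and, by (c), not affine on $[0,1]$.

**Quoted background.** The paper [1] also recalls the jump of the magnetization and Prellberg's description [14] of the rest of the spectrum. These are results of other papers, and they are neither used nor reproved here.
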